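\documentclass[runningheads]{llncs}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand\mss{\mathsf{ss}}
\newcommand\mtt{\mathsf{tt}}
\newcommand\mseq{\mathsf{seq}}
\newcommand\mpar{\mathsf{par}}
\newcommand\mback{\mathsf{back}}
\newcommand\work{\mathsf{work}}
\newcommand\FF{\mathbb{F}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\one{\mathbf{1}}
\newcommand\hole{\,\square\,}
\newcommand\lend{{\vdash}}
\newcommand\rend{{\dashv}}
\newcommand\lead{\mathrm{lead}}
\newcommand\ES{\mathcal{E}}

\begin{document}
\title{History-Preserving Bisimilarity of Higher Dimensional Automata is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{History-Preserving Bisimilarity of HDA is Undecidable}
\institute{}
\maketitle

\begin{abstract}
In this paper, we prove that history-preserving bisimilarity, which is decidable for safe Petri nets, is undecidable for finite Higher Dimensional Automata. This already happens in two familiar classes. For the automata of bounded Petri nets, no equivalence between isomorphism of unfoldings and history-preserving bisimilarity is decidable. For two-dimensional automata that unfold to prime event structures, the same holds all the way down to pomset trace equivalence. We then locate the cause. The four elementary homotopies of paths, together with backtracking, generate thirty-two notions of bisimilarity, from ST to hereditary history-preserving bisimilarity. Such a notion is decidable exactly when it omits the homotopy that makes two consecutive actions overlap. The other sixteen are $\Pi^0_1$-complete.
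\end{abstract}

\section{Introduction}

Higher Dimensional Automata (HDA) go back to Pratt \cite{pratt91}. They represent $n$ actions running together by an $n$-dimensional cube. In \cite{vanglabbeek06}, van Glabbeek embedded the main models of concurrency into HDA, and compared them using history-preserving (hp) bisimilarity and its hereditary version (hhp). On HDA, these two equivalences relate executions, and must respect their homotopies. For finite safe Petri nets, their status is classical: hp-bisimilarity is decidable \cite{vogler91,jategaonkar96}, and hhp-bisimilarity is not \cite{jurdzinski03}. The negative result carries over to finite HDA. The natural question is whether the positive one does too.

Fahrenberg and Legay announced a positive answer in \cite{fahrenberg13}, using open maps. They later found that the equivalence they decide is a different one \cite{fahrenberg14}, and moved to partial HDA, where they obtained another decidable bisimilarity \cite{fahrenberg15}. In \cite{dubut19}, Dubut repaired the definition of partial HDA and described their trees and unfoldings. Those trees involve only one elementary homotopy, the exchange of two terminations, and adding the others was left as future work. Recently, Zouari, van Glabbeek and Ziemia\'nski \cite{zouari26} separated the homotopies from each other, and obtained a spectrum of bisimilarities between ST and hhp, each with a modal logic. As far as we know, decidability was unsettled for hp-bisimilarity and for their semi- and quasi-history-preserving bisimilarities.

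We show that all of these are undecidable. More precisely:
\begin{itemize}
\item Hp-bisimilarity, and isomorphism of unfoldings, are undecidable for the HDA of \emph{bounded Petri nets} (Theorem \ref{the:nets}). These HDA follow the collective token interpretation. Under the individual token interpretation, hp-bisimilarity of bounded nets is decidable \cite{cesco23}.
\item They are undecidable in \emph{dimension two}, even when the unfoldings are prime event structures. There, every equivalence between isomorphism and pomset trace equivalence is undecidable (Theorem \ref{the:events}).
\item In the whole spectrum, \emph{one homotopy is responsible}: a bisimilarity is decidable if and only if it does not ask that consecutive actions can be made to overlap in the same way on both sides (Theorem \ref{the:border}).
\end{itemize}
Since HDA are particular partial HDA, the lower bounds apply to the latter too.

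Several ingredients come from elsewhere. Comparing a system with a copy twisted by a parity is the idea of Cai, F\"urer and Immerman \cite{cai92}, and encoding a word problem in a central involution is a device used by Slofstra \cite{slofstra20}. Going through an intermediate combinatorial game follows \cite{jurdzinski03}. Ziemia\'nski \cite{ziemianski16} showed that semaphore programs can realise any finite simplicial complex. Chalopin and Chepoi \cite{chalopin20} built event structures from the four-way deterministic tile sets of \cite{kari99,lukkarila09}; we only need finite rectangles, for which we give a short linear construction.

Section \ref{sec:moves} defines the spectrum and treats its decidable half. Section \ref{sec:group} hides a word problem in unfoldings, which gives the first two results. Section \ref{sec:boards} translates games on words into HDA, and Section \ref{sec:border} uses them to complete the classification.

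\section{Paths, moves and bisimilarities}
\label{sec:moves}

In this section, we recall HDA and their paths (Section \ref{sub:hda}), define one bisimilarity for each set of moves (Section \ref{sub:moves}), and decide half of them (Section \ref{sub:dec}).

\subsection{Higher Dimensional Automata}
\label{sub:hda}

A \textbf{precubical set} consists of sets $X_n$ of \textbf{$n$-cubes} and of face maps $\partial_i^\alpha : X_n \to X_{n-1}$, for $1 \le i \le n$ and $\alpha \in \{0,1\}$, such that $\partial_i^\alpha\partial_j^\beta = \partial_{j-1}^\beta\partial_i^\alpha$ when $i<j$. Faces with $\alpha = 0$ are \textbf{past} faces, the others are \textbf{future} faces. The \textbf{source} of a cube is the vertex obtained by taking only past faces. A \textbf{HDA} is a precubical set with an initial vertex and a labelling of edges, in which opposite edges of a square have the same label. It is \textbf{finite} if it has finitely many cubes.

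A \textbf{path} is a sequence $x_0 \xrightarrow{j_1,\alpha_1} x_1 \cdots \xrightarrow{j_n,\alpha_n} x_n$, from the initial vertex, in which each step is either a \textbf{start} ($\alpha_k = 0$ and $x_{k-1} = \partial^0_{j_k}x_k$) or a \textbf{termination} ($\alpha_k = 1$ and $x_k = \partial^1_{j_k}x_{k-1}$). Each start creates a labelled \textbf{event}, and the coordinates of $x_k$ are the events running at that time. The \textbf{ST-trace} of the path records the label of each start and, for each termination, the position of the matching start.

\subsection{Five moves}
\label{sub:moves}

Assume that steps $k$ and $k+1$ of a path belong to different events $e$ and $e'$. An elementary homotopy at $k$ exchanges them, and changes no cube other than $x_k$ \cite{vanglabbeek06}. There are four kinds, to which we add backtracking:
\begin{itemize}
\item $\mss$: both steps are starts, and $x_k$ is replaced by the past face of $x_{k+1}$ along $e$;
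\item $\mtt$: both are terminations, and $x_k$ is replaced by the future face of $x_{k-1}$ along $e'$;
\item $\mseq$: $e$ starts, then $e'$ terminates, and $x_k$ is replaced by its face in which $e'$ has terminated and $e$ has not started;
\item $\mpar$: the converse of $\mseq$, which makes two events overlap;
\item $\mback$: the last step is deleted.
\end{itemize}
When the steps have the right form, each move has exactly one result, except $\mpar$, which may have none or several.

Let $I \subseteq \{\mss,\mtt,\mseq,\mpar,\mback\}$. An \textbf{$I$-bisimulation} between $X$ and $Y$ relates paths with equal ST-traces, relates the empty paths, and has the following transfer property. Any extension by one step of one of two related paths, and any move of $I$ on it, is matched by an extension, or by the same move at the same position, on the other path, and the results are related. We then write $X \sim_I Y$. As usual, this is a game in which Spoiler (he) attacks and Duplicator (she) answers.

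For $I = \varnothing$ this is ST-bisimilarity. With the four homotopies it is \textbf{hp-bisimilarity}, and with all five moves it is hhp-bisimilarity. In \cite{zouari26}, $\mpar$ is called subsumption, and $\mss$, $\mtt$ are taken together. Their semi- and quasi-history-preserving bisimilarities are $I = \{\mpar\}$ and $I = \{\mss,\mtt,\mpar\}$. The confluent homotopy of \cite{dubut19} is generated by $\mtt$.

We say that $X$ and $Y$ \textbf{have the same unfolding} if there is a bijection between their paths which preserves the steps $(j_k,\alpha_k)$ and the labels, and commutes with extensions and moves. Unfoldings are made of paths modulo homotopies \cite{fahrenberg14,dubut19}, so such a bijection identifies them. It is also an $I$-bisimulation for every $I$.

\subsection{The decidable half}
\label{sub:dec}

Without $\mpar$, rewriting the past never fails and never offers a choice. It is then enough to remember the two current cubes and which of their events can still be undone. This extends the arguments on pairs of cubes of \cite{fahrenberg14,fahrenberg15}.

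\begin{proposition}
\label{prop:dec}
On finite HDA, $\sim_I$ is in $\Pi^0_1$ for every $I$. If $\mpar \notin I$, it is decidable, in polynomial time when the dimension is bounded.
\end{proposition}

\section{Hiding a group in an unfolding}
\label{sec:group}

In this section, we build pairs of HDA that differ by one parity. The difference can be cancelled in the unfolding exactly when some group element is non-trivial. After setting up the tools (Section \ref{sub:tools}), we do so with Petri nets (Section \ref{sub:nets}) and with event structures (Section \ref{sub:events}).

\subsection{Involutions, tiles and weights}
\label{sub:tools}

An \textbf{instance} is a finitely presented group $\Gamma$ with a generator $z$ that is central and satisfies $z^2 = 1$. Given a set $S$ of symbols denoting elements of $\Gamma$, a \textbf{tile} is a tuple $(s,w,n,e) \in S^4$ of south, west, north and east sides such that $se = wn$ in $\Gamma$.

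\begin{lemma}
\label{lem:group}
Deciding whether $z \neq 1$ in an instance is $\Pi^0_1$-complete. From an instance, one can compute a finite set $S$ with distinct symbols $1$ and $z$, and a set $T$ of tiles containing every $(x,1,x,1)$, with the following property. If $z = 1$ in $\Gamma$, then $T$ tiles a rectangle whose south side reads $z1\cdots1$ and whose other sides carry only $1$.
\end{lemma}

An \textbf{edge path} is a sequence of consecutive edges, seen as a path in which no two events overlap. A \textbf{flip} replaces two consecutive sides of a square by the other two. Spoiler can perform a flip by playing $\mpar$, $\mss$, $\mtt$, $\mseq$, and Duplicator must answer with a flip.

A \textbf{weight} on $X$ is a map $\omega$ from edges to $\Gamma$ such that the product along an edge path is invariant under flips. It defines a HDA $X^\omega$. Its cubes are the pairs $(x,g)$ such that some edge path of weight $g$ leads from the initial vertex to the source of $x$. Its faces are
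$$\partial_i^0(x,g) = (\partial_i^0x,g), \qquad \partial_i^1(x,g) = (\partial_i^1x,\,g\,\omega(e)),$$
where $e$ is the edge of $x$ leaving its source in direction $i$. The initial vertex has $g=1$, and the labels are those of $X$.

\begin{lemma}
\label{lem:weight}
If $X^\omega$ and $Y^{\omega'}$ are isomorphic, then $X$ and $Y$ have the same unfolding.
\end{lemma}

\subsection{Bounded Petri nets}
\label{sub:nets}

\noindent\textbf{The HDA of a net \cite{vanglabbeek06,amrane25}.} Consider a finite labelled Petri net. An $n$-cube is a marking $M$ with a list of transitions $t_1,\ldots,t_n$ such that $M + \sum_i {}^\bullet t_i$ is reachable. The faces $\partial_i^0$ and $\partial_i^1$ drop $t_i$ from the list and add respectively ${}^\bullet t_i$ and $t_i^\bullet$ to $M$. This HDA is finite if the net is bounded and no preset is empty.

A \textbf{program} is a finite family of \textbf{processes} (finite labelled directed graphs without self-loops), with a set of \textbf{allowed} tuples of states, one of which is initial. Counting semaphores turn programs into nets.

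\begin{lemma}
\label{lem:program}
From a program, one can compute a bounded net whose transitions are the edges of the processes. Its reachable markings correspond to the tuples reachable through allowed tuples. Transitions are enabled together at a tuple exactly when they belong to distinct processes, leave the current states, and span a cube all of whose vertices are allowed.
\end{lemma}

\noindent\textbf{A race on a simplicial complex.} Triangulate the presentation complex of $\Gamma$, to get a simplicial complex $\Delta$ with vertices $1,\ldots,k$. The circle of the generator $z$ splits into two arcs $A_0$ and $A_1$, from a vertex $p$ to a vertex $q \neq p$. They are homotopic in $\Delta$ if and only if $z=1$.

We use $k$ \textbf{counters}. Counter $i$ is the directed cycle $\ZZ/20$, with all edges labelled $a_i$. We only allow tuples $x$ that have an integer representative with $\max x - \min x \le 6$, and we always compute with such a representative. It is unique up to adding a multiple of $\one = (1,\ldots,1)$. The counters near the head of the race form the set
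$$F(x) = \{i \mid x_i \ge \max x - 1\}.$$
For a subcomplex $\Delta'$, let $\Omega(\Delta')$ be the set of those $x$ for which $F(x)$ is a simplex of $\Delta'$. Let $B_i$ be the set of tuples $2e_i + n\one$, where $e_i$ is the $i$-th unit vector and $n\in\ZZ$.

We add two \textbf{switches}, with a single edge each, labelled $t_0$ and $t_1$. We also add a \textbf{chooser}, whose two edges $c_0$, $c_1$ go from its initial state to distinct states and have the same label $c$. Initially, $x = 2e_p$ and nothing has fired. For $\varepsilon \in \{0,1\}$, the net $N_\varepsilon$ allows the tuples that satisfy all of the following:
\begin{itemize}
\item if no switch has fired, then $x \in B_p$;
\item if $t_j$ is the only switch that has fired, then $x \in \Omega(A_j)$;
\item if both switches have fired, then $x \in \Omega(\Delta)$;
\item if $c_\gamma$ has fired, then $x \in B_q$; if moreover $t_j$ is the only switch that has fired, then $\gamma = j\varepsilon$.
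\end{itemize}
The leader of the race walks in $\Delta$, and the homotopy class of its walk is a weight. If $z \neq 1$, this weight tells Duplicator when to exchange $c_0$ and $c_1$. If $z = 1$, Spoiler deforms a race along $A_0$ into a race along $A_1$, while $c_0$ stays in place.

\begin{theorem}
\label{the:nets}
If $z \neq 1$, the HDA of $N_0$ and $N_1$ have the same unfolding. If $z = 1$, they are not hp-bisimilar. Consequently, on the HDA of bounded Petri nets, every relation between having the same unfolding and hp-bisimilarity is undecidable.
\end{theorem}

\subsection{Event structures}
\label{sub:events}

Consider a finite two-dimensional HDA $K$ whose edges are split into horizontal and vertical ones, each square having two opposite sides of each kind. It is \textbf{four-way deterministic} if, for each of the four corners, a square is determined by its two sides at this corner. Vertex links are then simple bipartite graphs, so $K$ is nonpositively curved. By \cite{chalopin20}, the part of its universal cover that is reachable by edge paths from a lift of the initial vertex is the domain of configurations of a regular prime event structure with binary conflict. We denote this labelled event structure by $\ES(K)$. Two event structures are \textbf{pomset trace equivalent} if the same labelled posets occur as their configurations.\\

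\noindent\textbf{Making tiles deterministic.} Take $S$ and $T$ from Lemma \ref{lem:group}, a finite $\FF_3$-vector space $U$, and a surjection $\tau : U \to T$. \textbf{Horizontal letters} are the elements of $(S \sqcup \{\circ\}) \times U$, and \textbf{vertical letters} are those of $S \times U$. A letter is \textbf{neutral} if its first component is the symbol $1$ or $\circ$. A \textbf{central square} has south, west, north and east sides
$$(s,u), \quad (w,v), \quad (n,u+v), \quad (e,u-v),$$
where either $(s,w,n,e) = \tau(v)$, or $s = n = \circ$ and $w = e$. The tile is thus dictated by a linear signal, and columns of $\circ$ can steer this signal to any value.

\begin{lemma}
\label{lem:steer}
A central square is determined by its two sides at any corner. If $z = 1$, central squares tile a rectangle whose boundary letters are all neutral, except for one letter $(z,u)$ on the south side.
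\end{lemma}

\noindent\textbf{Adding a frame.} The HDA $K_\varepsilon$ has the vertices $(i,j)$ for $0 \le i,j \le 2$, and an extra vertex $(1',0)$. The initial vertex is $(0,0)$. Edges have \textbf{names}. The horizontal ones are:
\begin{itemize}
\item for $j = 1,2$: an edge $h : (0,j) \to (1,j)$, two edges $c_0,c_1 : (1,j) \to (2,j)$, and a loop at $(1,j)$ for every horizontal letter if $j=1$, for every neutral one if $j=2$;
\item an edge $h : (0,0) \to (1',0)$, a loop at $(1',0)$ and one at $(1,0)$ for every neutral horizontal letter, an edge $(z,u) : (1',0) \to (1,0)$ for every $u$, and an edge $c_0 : (1,0) \to (2,0)$.
\end{itemize}
The vertical ones are:
\begin{itemize}
\item edges $h' : (i,0) \to (i,1)$ for $i = 0,1,2$, and $h' : (1',0) \to (1,1)$;
\item a loop at $(1,1)$ for every vertical letter, and loops at $(0,1)$ and $(2,1)$ for every neutral one;
\item edges $d_0,d_1 : (i,1) \to (i,2)$ for $i = 1,2$, and an edge $d_0 : (0,1) \to (0,2)$.
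\end{itemize}
We attach the central squares at $(1,1)$. We also fill every square boundary whose south and north sides have the same name, and whose west and east sides have the same name, with two exceptions: when both names are letters, and when they are $c_\alpha$, $d_\beta$ with $\alpha + \beta \neq \varepsilon$ modulo $2$. The edges $c_\alpha$ are labelled $c$, the edges $d_\beta$ are labelled $d$, the other horizontal edges $a$, and the other vertical edges $b$.

Along the south border only $c_0$ is available, and along the west border only $d_0$. A complete rectangle must therefore end with the square $(c_0,d_0)$, which exists only in $K_0$.

\begin{theorem}
\label{the:events}
$K_0$ and $K_1$ are four-way deterministic. If $z \neq 1$, they have the same unfolding, and $\ES(K_0) \cong \ES(K_1)$. If $z = 1$, they are not hp-bisimilar, and $\ES(K_0)$, $\ES(K_1)$ are not pomset trace equivalent. Consequently, on the event structures $\ES(K)$, every relation between isomorphism and pomset trace equivalence is undecidable.
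\end{theorem}

This covers pomset bisimilarity and weak, plain and hereditary hp-bisimilarity, with their usual definitions on event structures \cite{goltz01}.

\section{Board games in HDA}
\label{sec:boards}

The previous section relies on flips, and so on all four homotopies. We now isolate what Spoiler can do with $\mpar$ alone. We describe games on words in Section \ref{sub:games}, and realise them by HDA in Section \ref{sub:real}.

\subsection{Board games}
\label{sub:games}

A \textbf{board system} consists of a prefix-closed regular language of \textbf{boards}, a finite set $C$ of \textbf{colours}, a finite $\FF_2$-vector space of \textbf{values}, and finitely many rules. The positions of a board are its \textbf{slots}. A slot may hold one \textbf{pebble}, that is, a colour and a value. A \textbf{rule} consists of a word, a colouring of a set $D$ of its slots, and an equation $\sum_{i \in D}\varphi_i(x_i) = b$, with linear forms $\varphi_i$ and $b\in\FF_2$. It \textbf{occurs} wherever its word is a factor of the board and the slots of $D$ hold pebbles of the given colours. It is \textbf{violated} there if their values $x_i$ fail the equation.

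The \textbf{monotone game} starts from the empty board. At each turn, Spoiler does one of the following:
\begin{itemize}
\item he appends an empty slot on the right, provided the result is a board;
\item he deletes the rightmost slot, with its pebble;
\item he places a pebble on an empty slot, choosing its colour, and Duplicator chooses its value.
\end{itemize}
In the \textbf{erasing game}, he may also remove any pebble. Spoiler wins as soon as a rule is violated. He wins \textbf{on a fixed board} if he can do so by first writing a board and never changing its slots afterwards.

\subsection{From boards to HDA}
\label{sub:real}

The idea is that a board is a sequential execution, and a pebble is a choice of square for two consecutive events. Rules are checked by cubes of higher dimension.

Let $r \geq 1$ bound the length of the rules, and let $m = r(|C|+1)+2$. Take an automaton for the boards with all states accepting. Replace each transition by a chain of $|C|$ \textbf{probe edges}, one per colour, followed by a \textbf{slot edge} carrying its letter. From each original state, add a \textbf{padding edge} to a new sink, which has a padding loop. Finally, take the synchronous product with the directed cycle of length $m$, so that an edge determines its rank modulo $m$ in any walk from the initial vertex. Call this graph $G$. Its edges will be our labels.

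A \textbf{window} is a walk $e_1\cdots e_n$ in $G$ with $n \le m$ (a vertex if $n = 0$), with a pebble on each slot edge $e_i$ such that $i < n$. For $\varepsilon \in \{0,1\}$, it is \textbf{$\varepsilon$-legal} if:
\begin{itemize}
\item[(W1)] every occurrence of a rule in its word of pebbled slots satisfies $\sum\varphi_i(x_i) = \varepsilon b$;
\item[(W2)] if $n = m$ and $e_1$ is a probe edge, then the first pebble has the colour of this probe.
\end{itemize}
Factors of legal windows are legal.

A cube of $X_\varepsilon$ is an $\varepsilon$-legal window with a status word in $\{0,\ast,1\}^n$ that neither begins with $1$ nor ends with $0$. Its coordinates are the edges of status $\ast$. The face $\partial_i^\alpha$ replaces the $i$-th $\ast$ by $\alpha$, then trims the leading $1$s and the trailing $0$s. If everything is trimmed, the vertex of $G$ between the $1$s and the $0$s remains. The order of trimming is irrelevant, so this is a finite HDA, whose initial vertex is that of $G$.

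\begin{proposition}
\label{prop:real}
Let $\mpar \in I$. Consider the erasing game if $\mseq \in I$, and the monotone game otherwise. If Duplicator wins it, then $X_0 \sim_I X_1$. If Spoiler wins it on a fixed board, then $X_0 \not\sim_I X_1$.
\end{proposition}

\section{The border of decidability}
\label{sec:border}

It remains to prove that both games are undecidable. The erasing game encodes the word problem again (Section \ref{sub:erasing}). In the monotone game, pebbles on a fixed board cannot be replaced, and we use Post's correspondence problem instead (Section \ref{sub:monotone}).

\subsection{The erasing game}
\label{sub:erasing}

Take $S$ and $T$ from Lemma \ref{lem:group}. Boards are all the words over one letter, values are bits, and the colours are $\lend$, $\rend$, and $L_x$, $M_x$, $R_x$ for $x \in S$. Each rule prescribes the sum of the values in a pattern, where $\square$ is a slot outside $D$:
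\begin{itemize}
\item[(E1)] $\lend \hole M_z \hole \rend$ has sum $1$, and $\lend \hole M_1 \hole \rend$ has sum $0$;
\item[(E2)] $L_x\,M_x\,M_1\,\rend\,\rend$ has sum $0$, for $x \in \{1,z\}$;
\item[(E3)] $L_s\,M_w\,M_e\,R_n$ has sum $0$, for $(s,w,n,e) \in T$.
\end{itemize}
Spoiler can sweep a tiled rectangle with the head $M$ while the sum of all values stays constant. The difficulty is on Duplicator's side, since Spoiler has arbitrarily many pebbles and may scatter them. We handle this by reading pebbles as edges of a graph with very few cycles.

\begin{proposition}
\label{prop:erasing}
If $z = 1$, Spoiler wins this erasing game on a fixed board. If $z \neq 1$, Duplicator wins it.
\end{proposition}

\subsection{The monotone game}
\label{sub:monotone}

\noindent\textbf{Boards.} Let $g_1,g_2 : J^* \to \Lambda^*$ be morphisms. A \textbf{solution} is a word $j \in J^+$ with $g_1(j) = g_2(j)$, and having no solution is $\Pi^0_1$-complete \cite{post46}. Pad $g_1(a)$ and $g_2(a)$ with blanks to the same length, for each $a \in J$. The \textbf{complete board} of $j$, read \emph{from right to left}, consists of a \textbf{root}, followed by slots that alternate between \textbf{lane} $1$ and lane $2$. Lane $i$ spells the padded word $g_i(j)\$$, with a new symbol $\$$. The root belongs to both lanes. The \textbf{successor} of a slot in a lane is the next slot of this lane to the left.

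Write $g_1(j)\$ = x_1\cdots x_n$ and $g_2(j)\$ = y_1\cdots y_{n'}$ without blanks, and let $x_0 = y_0 = \#$ be another new symbol. Slots have \textbf{names} in $\mathcal N = \ZZ/2 \times (\Lambda \cup \{\$,\#\})$, and may \textbf{expect} a name:
\begin{itemize}
\item the root has name $(0,\#)$;
\item the slot of $x_k$ has name $(k,x_k)$ and expects $(k-1,x_{k-1})$;
\item the slot of $y_k$ has name $(k,y_k)$ and expects $(k,y_k)$;
\item a blank slot has the name of its predecessor and expects nothing.
\end{itemize}
The letter of a slot records its lane, name and expectation. Complete boards form a regular language, and the boards are their prefixes.

Consider a pair of slots, one in each lane. It may advance one component to its successor if the latter expects nothing, or expects the name of the other component. A \textbf{run} is a sequence of such advances ending at the two $\$$-slots. The expectations force the lanes to alternate, and so there is a run from the root exactly when $j$ is a solution.\\

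\noindent\textbf{Pebbles.} A colour is a pair $(b,\theta)$, with a bit $b$ and $\theta \in \{\work\} \sqcup \mathcal N$. If $\theta = \work$, the pebble \textbf{works} and \textbf{shows} the name of its slot. Otherwise it shows $\theta$. A pebble on the root is considered to work whatever its colour.

A value consists of three vectors $u,\gamma_0,\gamma_1$ of $\FF_2^{\mathcal N} \times \FF_2$. The root has one such triple for each lane (formally, other slots ignore the second triple). We write $u = (P,W)$. For two pebbles $p_1$, $p_2$, one in each lane and showing $\nu_1$, $\nu_2$, their \textbf{total} is the sum of all coordinates of $P(p_1)$ and $P(p_2)$. They \textbf{agree} if
$$W(p_1) = P(p_2)_{\nu_1} \quad\text{and}\quad W(p_2) = P(p_1)_{\nu_2}.$$

\noindent\textbf{Rules.} Once letters and colours are fixed, each of the following is a finite set of affine equations.
\begin{itemize}
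\item[(M1)] The two triples of the root have total $1$.
\item[(M2)] Let $p$ and its successor $q$ be pebbled, $q$ with colour $(b,\theta)$. Then $\gamma_b(p) = 0$. Put $\delta = u(q) + u(p) + \gamma_{1-b}(p)$. If $p$ and $q$ work, the $P$-part of $\delta$ is zero, except possibly at the name that $q$ expects. If $\theta$ is the name shown by $p$, then $\delta = 0$.
\item[(M3)] Pebbles on the two $\$$-slots agree. If both work, their total is $0$.
\end{itemize}
Duplicator has to change the total from $1$ to $0$. The vectors $\gamma_b$ let her do so when Spoiler fills a lane out of order. The expected coordinate lets her do so when he advances the lanes in a way that is not a run.

\begin{proposition}
\label{prop:monotone}
If there is a solution, Spoiler wins this monotone game on a fixed board. Otherwise, Duplicator wins it.
\end{proposition}

\subsection{Overlapping is the only source of undecidability}

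Proposition \ref{prop:dec} gives the upper bounds. Proposition \ref{prop:real} gives the lower bounds, with Proposition \ref{prop:erasing} when $\mseq \in I$ and with Proposition \ref{prop:monotone} when $\mseq \notin I$. We have thus obtained:

\begin{theorem}
\label{the:border}
Let $I \subseteq \{\mss,\mtt,\mseq,\mpar,\mback\}$. On finite HDA, $\sim_I$ is decidable if $\mpar \notin I$, and $\Pi^0_1$-complete if $\mpar \in I$. In particular, hp-bisimilarity is $\Pi^0_1$-complete, and so are the semi- and quasi-history-preserving bisimilarities and their hereditary versions.
\end{theorem}

\section{Conclusion and future work}

In this paper, we have determined which bisimilarities built from homotopies and backtracking are decidable on finite HDA. For safe nets, the border lies between hp and hhp, that is, at backtracking. For HDA, backtracking alone is harmless, and the border lies at the move that makes actions overlap. This also limits the programme of adding homotopies to the path category of \cite{dubut19}: no choice of execution shapes can both capture hp-bisimilarity and give a decision procedure. Three questions remain. We proved the decidable half only for HDA, and in partial HDA the moves $\mss$, $\mtt$ and $\mseq$ may fail. The automata of Section \ref{sec:boards} have large dimension, and we do not know whether dimension two suffices for $I = \{\mpar\}$. Finally, the bound of the nets of Theorem \ref{the:nets} depends on the instance, and the case of two tokens per place is not covered.

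\appendix

\section{Omitted proofs of Section \ref{sec:moves}}

\subsection*{Proof of Proposition \ref{prop:dec}}

The bisimulation game is computable and finitely branching. If Spoiler wins, he does so in boundedly many rounds, so $\sim_I$ is in $\Pi^0_1$.

Assume $\mpar \notin I$. The \textbf{state} of a pair of paths with equal ST-traces is $(x,y,f,\lambda)$. Here $x$ and $y$ are the last cubes, and $f$ is the bijection between their coordinates given by the ST-trace. The list $\lambda$ contains, in the order of their starts:
\begin{itemize}
\item all running events, if $\mseq,\mss \in I$;
\item the events started after the start of every terminated event, if $\mseq \in I$ and $\mss \notin I$;
\item the events started after the last termination, if $\mseq \notin I$.
\end{itemize}
The events of $\lambda$ are running, so in dimension $d$ there are at most $|X|\,|Y|\,d!\,(d+1)!$ states. The list is updated without looking at the paths. A start appends its event. In the three respective cases, the termination of $e$ deletes $e$, deletes the prefix of $\lambda$ ending with $e$ (if any), or empties $\lambda$.

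Consider the finite game on states in which Spoiler may:
\begin{enumerate}
\item[(a)] extend one side by a step, which Duplicator must match;
\item[(b)] if $\mss \in I$, exchange two neighbours of $\lambda$;
\item[(c)] if $\mback \in I$, delete the last event of $\lambda$ and take the past faces of $x$ and $y$ along it.
\end{enumerate}
This safety game is solved in time polynomial in its size. We prove that Duplicator wins it if and only if $X \sim_I Y$.

\begin{enumerate}
\item \textbf{From a bisimulation to a strategy.} We check that Duplicator can stay among the states of related pairs. This is clear for (a). Given a related pair, moves of $I$ bring the starts of $\lambda$ to the end of both paths, in order, without changing the state. We use $\mseq$ and $\mss$ in the first case, $\mseq$ in the second, and nothing in the third. Then $\mss$ realises (b) and $\mback$ realises (c).

\item \textbf{From a strategy to a bisimulation.} Apply a homotopy of $I$ at position $k$ to both paths of a pair. Prefixes shorter than $k$ are unchanged. Prefixes longer than $k$ keep their state, up to one application of (b) when the move is $\mss$. So if $\mback \notin I$, the pairs with a winning state form an $I$-bisimulation.

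If $\mback \in I$, take the pairs all of whose prefixes have a winning state. Only the new prefix of length $k$ remains to be checked. For $\mtt$ and $\mseq$, it extends the prefix of length $k-1$ by a termination, to which Duplicator has a single answer. For $\mss$, its state is obtained by (c) from that of the new prefix of length $k+1$. In both cases it is winning. \qed
\end{enumerate}

\section{Omitted proofs of Section \ref{sec:group}}

\subsection*{Proof of Lemma \ref{lem:group}}

\begin{enumerate}
\item \textbf{Hardness.} By the Novikov--Boone theorem, deciding whether a word $w$ is non-trivial in a finitely presented group $H$ is $\Pi^0_1$-complete (see \cite{lyndon77}, also for HNN extensions). Let $H' = (H \ast \langle s\rangle) \times \langle z \mid z^2\rangle$, $u = wsw^{-1}s^{-1}$, and
$$\Gamma = \langle H', t \mid tz = zt,\ tut^{-1} = uz\rangle.$$
If $w = 1$, then $u = 1$ and $z = 1$. If $w \neq 1$, then $u$ has infinite order, and $u \mapsto uz$, $z \mapsto z$ is an automorphism of $\langle u,z\rangle \cong \ZZ \times \ZZ/2$. So $\Gamma$ is an HNN extension of $H'$, which embeds in it, and $z \neq 1$.

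\item \textbf{Tiles.} Add a symbol $1$, symbols for the prefixes of the relators, and an inverse $\bar y$ for each symbol $y$. This presents $\Gamma$ as a semigroup over a finite set $S$, with relations of the form $xy = v$, including $x1 = x$ and $1x = x$. Let $T$ contain the tiles $(x,1,x,1)$ and, for each relation $xy = v$, the tiles
$$(x,1,v,y), \quad (y,y,1,1), \quad (v,1,x,\bar y), \quad (1,\bar y,y,1).$$
Side by side, the first two rewrite $xy$ into $v1$, and the last two rewrite $v1$ into $xy$, with $1$ on the outer vertical sides. In particular, $1x$ and $x1$ can be exchanged. If $z = 1$, take a derivation from $z$ to $1$ and pad its words with $1$s to a common length. It becomes a sequence of such rewritings. Each gives one row of the rectangle, completed with tiles $(x,1,x,1)$. \qed
\end{enumerate}

\subsection*{Proof of Lemma \ref{lem:weight}}

The precubical identities hold in $X^\omega$ because weights are invariant under flips. Each path of $X$ lifts uniquely to $X^\omega$, since a start keeps the source and $g$, and a termination takes a face. The moves $\mss$, $\mtt$, $\mseq$ are defined by faces, so they commute with this bijection, and hence so does the converse $\mpar$ of $\mseq$. So $X$ and $X^\omega$ have the same unfolding, and likewise $Y$ and $Y^{\omega'}$. \qed

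\subsection*{Proof of Lemma \ref{lem:program}}

Let there be $n$ processes. Take one place for each of their states, with one token per process, moved by its edges. For each tuple $f$ that is not allowed, add a place from which every edge entering some $f_i$ takes a token, and to which every edge leaving some $f_i$ returns one. Mark it so that, at a tuple $s$, it holds $n-1-|\{i \mid s_i = f_i\}|$ tokens. Consider edges of distinct processes leaving $s$. This place fails to enable them together exactly when every process $i$ is either at $f_i$ or entering $f_i$, that is, when $f$ is a vertex of their cube. \qed

\subsection*{Proof of Theorem \ref{the:nets}}

\begin{enumerate}
\item \textbf{The weight.} Choose a spanning tree of $\Delta$ containing $A_0$. It assigns an element $\omega(i,j)$ of $\pi_1(\Delta) \cong \Gamma$ to each oriented edge. With $\omega(i,i) = 1$, we have $\omega(i,j)\omega(j,l) = \omega(i,l)$ inside each simplex, and $A_j$ has weight $z^j$.

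Let $\lead(x)$ be the least $i$ with $x_i = \max x$. Give a counter step $x \to x'$ the weight $\omega(\lead(x),\lead(x'))$, and the other edges weight $1$. Since $6+7<20$, the vertices $x'$ of an allowed cube with source $x$ have their representatives between $x$ and $x + \one$. Hence $\lead(x') \in F(x)$ for all of them. As $F(x)$ is a simplex, the weight is well defined and invariant under flips.

\item \textbf{If $z \neq 1$, then $N_0^\omega \cong N_1^\omega$.} Consider the map that exchanges $c_0$ and $c_1$, and their target states, in those cubes $(x,g)$ for which $g = z$.

No counter runs in a cube where the chooser is running or has fired, because a counter step cannot stay in $B_q$. All faces of such a cube therefore carry the same $g$. The other cubes, and their faces, are fixed. So the map commutes with faces.

The two nets differ only at tuples where $x \in B_q$ and exactly one switch $t_j$ has fired. On any edge path to such a tuple, the counters stay in $\Omega(A_j)$. The leader thus walks in the arc $A_j$ from $p$ to $q$, and the weight is $z^j$. So the exchange takes place for $j = 1$ and not for $j = 0$, which is exactly the difference between $N_0$ and $N_1$. The map therefore sends edge paths and cubes of each net to those of the other, and it is its own inverse. Lemma \ref{lem:weight} applies.

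\item \textbf{Races inside a simplex.} For a simplex $\sigma$, let $Z_\sigma$ be the set of $x \in \ZZ^k$ such that $\max_{i \in \sigma}x_i \ge x_l + 2$ for all $l \notin \sigma$. On $Z_\sigma$ we have $F(x) \subseteq \sigma$. This set grows with $\sigma$. It is stable under translation by $\one$, under increasing a coordinate in $\sigma$, and under decreasing a coordinate outside $\sigma$.

Any two counter sequences in $Z_\sigma$ with the same endpoints are related by flips inside $Z_\sigma$. Indeed, by stability, a step in $\sigma$ can always be moved before a step outside $\sigma$. Once all the steps in $\sigma$ come first, each of the two blocks can be permuted freely.

For equal or adjacent vertices $i$, $j$, let $\pi_{ij}$ go from $2e_i$ to $2e_j + 2\cdot\one$, making the steps of counters $i$ and $j$ first. It lies in $Z_{\{i,j\}}$. We concatenate these sequences up to translation by $\one$. If $i,j,j',l$ lie in a simplex, then $\pi_{ij}\pi_{jl}$ and $\pi_{ij'}\pi_{j'l}$ are related by flips. All coordinates stay between $0$ and $6$, so these flips are in $\Omega(\Delta)$.

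\item \textbf{If $z = 1$, Spoiler wins.} The vertex sequences of $A_0$ and $A_1$ are related by insertions and deletions $(i,l) \leftrightarrow (i,j,l)$ inside simplices. Repeat $q$ at their ends, so that they have the same, sufficiently large, length. They are then related by replacements $(i,j,l) \to (i,j',l)$ inside simplices: use $(i,l,l) \leftrightarrow (i,j,l)$, and move repetitions by $(i,i,l) \leftrightarrow (i,l,l)$. Let $\rho_j$ be the concatenation of the sequences $\pi$ along the padded $A_j$. It lies in $\Omega(A_j)$, and $\rho_0$, $\rho_1$ are related by flips in $\Omega(\Delta)$ by the previous point.

Spoiler fires $t_0\rho_0c_0t_1$ in $N_0$. Duplicator must fire the same transitions in $N_1$, where $c_1$ is not allowed after $t_0$ alone. By flips of $N_0$, Spoiler then goes through
$$t_0\rho_0t_1c_0, \quad t_0t_1\rho_0c_0, \quad t_1t_0\rho_1c_0, \quad t_1\rho_1t_0c_0, \quad t_1\rho_1c_0t_0.$$
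In a net, a flip exchanges two transitions without changing them. So Duplicator must also reach $t_1\rho_1c_0t_0$, which $N_1$ does not allow.
\end{enumerate}
Undecidability follows by Lemma \ref{lem:group}. \qed

\subsection*{Proof of Lemma \ref{lem:steer}}

Over $\FF_3$, any two of $u$, $v$, $u+v$, $u-v$ determine $u$ and $v$. The horizontal side of a corner tells whether $s = n = \circ$. If so, the vertical side gives $w = e$. If not, the tile is $\tau(v)$.

Take a tiled rectangle from Lemma \ref{lem:group}, with $m$ rows. A column of $\circ$-squares preserves the $S$-components of the vertical letters. If its south letter is $(\circ,u)$, it acts on their $U$-components $\vec v \in U^m$ by
$$\vec v \longmapsto (Q-\mathrm{Id})\vec v + u\one,$$
where $Q$ has entries $1$ strictly below the diagonal and $0$ elsewhere. For $0 \le i < m$, the first non-zero entry of $Q^i\one$ is at position $i+1$. These vectors form a basis of $\FF_3^m$, and hence so do the $(Q-\mathrm{Id})^i\one$. So $m$ such columns, with suitable south letters, lead from any $\vec v$ to any other. Before each column of the tiling, insert $m$ of them, so that $\tau(v_j)$ is the required tile in every row $j$. \qed

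\subsection*{Proof of Theorem \ref{the:events}}

\begin{enumerate}
\item \textbf{Determinism.} A corner belongs to a central square exactly when both its sides are letters, and then Lemma \ref{lem:steer} applies. Otherwise, the corner gives the names of all four sides. A horizontal edge is determined by its name and either endpoint, which gives the missing horizontal side. A vertical edge is determined by its name and its source, which then gives the last side.

\item \textbf{If $z \neq 1$, the unfoldings are the same.} Give a letter the weight of its first component, reading $\circ$ as $1$, and give the other edges weight $1$. This is a weight, since tiles satisfy $se = wn$. As $K_0$ and $K_1$ have the same edges, $K_0^\omega$ and $K_1^\omega$ have the same vertices and edges. In a cube $(x,g)$, exchange the names $c_0$ and $c_1$ if $g = 1$, and the names $d_0$ and $d_1$ if $g \neq 1$.

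The only edge $c_0$ without a twin leaves $(1,0)$, where $g = z$. The only edge $d_0$ without a twin leaves $(0,1)$, where $g = 1$. Neither is exchanged. In a square with a side $c_\alpha$ or $d_\beta$, all sides have weight $1$, so the exchange commutes with faces. In a square $(c_\alpha,d_\beta)$, exactly one index changes. This gives $K_0^\omega \cong K_1^\omega$, and Lemma \ref{lem:weight} applies.

Two linearisations of a configuration differ by exchanges of concurrent events. So the configurations of $\ES(K_\varepsilon)$ are the edge paths of $K_\varepsilon$ modulo flips, ordered by extension. The labelled domains are therefore isomorphic, and so are the event structures.

\item \textbf{If $z = 1$, only $K_0$ has a complete rectangle.} By this we mean a grid of squares with its south-west corner at $(0,0)$, whose horizontal lines are labelled $a^nc$ and whose vertical lines are labelled $b^{n'}d$. In $K_0$, surround the rectangle of Lemma \ref{lem:steer} by a first column $h$, a first row $h'$, a last column $c_0$ and a last row $d_0$. In any complete rectangle, the south side ends with $c_0$, and this name propagates along the last column. Likewise, $d_0$ propagates along the last row. The last square is thus $(c_0,d_0)$, which is not in $K_1$.

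\item \textbf{Rectangles are observable.} Spoiler follows the south and east sides of the rectangle of $K_0$, then flips each of its squares once. Duplicator's answers would form a complete rectangle in $K_1$, so the HDA are not hp-bisimilar. In $\ES(K_\varepsilon)$, two horizontal events are never concurrent, nor are two vertical ones. So the rectangle of $K_0$ gives a configuration made of a chain $a^nc$ concurrent with a chain $b^{n'}d$. The subconfigurations of such a configuration of $\ES(K_1)$ would project to a complete rectangle in $K_1$.
\end{enumerate}
Undecidability follows by Lemma \ref{lem:group}. \qed

\section{Omitted proofs of Section \ref{sec:boards}}

\subsection*{Proof of Proposition \ref{prop:real}}

\begin{enumerate}
\item \textbf{Description of the paths.} A start can only extend the window to the right, and a termination can only shorten it from the left. So the windows of a path glue into a walk $e_1\cdots e_h$ from the initial vertex of $G$, and each event is one of the $e_i$. At any time, the window is $[\mathit{lo},\mathit{hi}]$, where $\mathit{lo}$ is the least index that has not terminated and $\mathit{hi}$ is the largest that has started (initially $0$). Both are non-decreasing. Hence the times at which $\mathit{lo} \le i < \mathit{hi}$ form an interval, and a slot edge $e_i$ has the same pebble throughout it.

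A path thus amounts to a walk, a schedule of starts and terminations, and a pebble on each slot edge whose interval is non-empty, such that all windows are legal. Its \textbf{board} is the word of the slot edges $e_i$ with $i < h$.

\item \textbf{Effect of the moves.} Homotopies keep the walk and the index of each event. The moves $\mss$ and $\mtt$ keep the pebbles, because the old and new cubes are faces of a cube that stays in the path. The move $\mseq$ can only remove pebbles, and $\mpar$ can only add some. An extension can only append slots, with or without pebbles. Conversely, $\mback$ can only delete slots at the right end, with their pebbles. So every move of $I$, and every extension, acts on the board as a sequence of turns of the board game under consideration.

\item \textbf{Duplicator's strategy.} She keeps the same walk, schedule and colours on both sides. She also ensures that the differences of the values form a winning position for her in the board game. When Spoiler plays, she submits the corresponding turns to her board strategy, one at a time. For each new pebble, she adds the value given by this strategy to Spoiler's value. The differences violate no rule, so (W1) holds for $\varepsilon = 0$ in $X_0$ if and only if it holds for $\varepsilon = 1$ in $X_1$. Condition (W2) depends only on the walk and the colours. Her answer is therefore a path, obtained by the same move.

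\item \textbf{Spoiler's moves.} He plays in $X_0$ and only uses the value $0$, so (W1) never restricts him. He first runs the edge path that spells his board, followed by $m$ padding edges. Labels determine indices modulo $m$, and windows have length at most $m$. So Duplicator has to run the same edge path.

From then on, starts occur in the order of indices, and so do terminations. Such a schedule is determined by the set of intervals $[i,j]$, $i<j$, for which $e_i$ and $e_j$ overlap. This set is closed under subintervals. If $[i,j]$ is absent and its proper subintervals are present, then $e_j$ starts immediately after $e_i$ terminates. Adding $[i,j]$ is then a move $\mpar$, available exactly when the window $[i,j]$ can be completed legally. Removing a maximal interval is a move $\mseq$. Spoiler \textbf{builds} a window by adding its missing subintervals by increasing length.

\item \textbf{Spoiler's strategy.} To place a pebble of colour $\kappa$ on the slot edge $e_i$, he adds $[i,i+1]$. To remove it, he removes this interval. If Duplicator answers with another colour, he builds the window of length $m$ that begins with the probe $\kappa$ of this slot. By (W2), he can and she cannot. Otherwise, he reads her value as an answer in the board game, and follows his winning strategy. At some point her pebbles violate a rule. He then builds the window that goes from the first slot of this occurrence to the edge following its last slot. It has length less than $m$, so it is legal for him. By (W1), it is not legal for her. \qed
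\end{enumerate}

\section{Omitted proofs of Section \ref{sec:border}}

\subsection*{Proof of Proposition \ref{prop:erasing}}

\begin{enumerate}
\item \textbf{Spoiler wins if $z = 1$.} Here $\square$ denotes an empty slot. By filling the empty slots and then removing the old pebbles, Spoiler can perform the following rewritings in both directions:
\begin{align*}
\hole M_x \hole \rend \hole &\longleftrightarrow L_x \hole M_1 \hole \rend && (x \in \{1,z\}),\\
\hole M_w \hole R_n &\longleftrightarrow L_s \hole M_e \hole && ((s,w,n,e) \in T).
\end{align*}
Unless Duplicator violates (E2) or (E3), they preserve the sum of all values. Take a rectangle from Lemma \ref{lem:group}, of width $k$, and a board of length $k+5$. Spoiler places $\lend \hole M_z \hole \rend$, which has sum $1$ by (E1). The first rewriting turns it into $\lend L_zL_1^{k-1} \hole M_1 \hole \rend$. For each row of the rectangle, he moves the head to the left using the tiles of this row, and back to the right using tiles $(x,1,x,1)$. This replaces the south word of the row by its north word. He ends with $\lend L_1^{k} \hole M_1 \hole \rend$, and shrinks it to $\lend \hole M_1 \hole \rend$. The sum is still $1$, which violates (E1).

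\item \textbf{The graph of a position.} Take vertices $o$, and $u_p$, $v_p$ for $p \in \ZZ$. A pebble on slot $p$ gives one edge, according to its colour:
\begin{gather*}
L_x : u_p \to u_{p+1}, \qquad M_x : u_{p-1} \to v_{p+1}, \qquad R_x : v_{p-1} \to v_p,\\
\lend : o \to u_{p+1}, \qquad \rend : v_{p-1} \to o.
\end{gather*}
The first three have weight $x$, and the last two have weight $1$. Below, cycles are simple and undirected, and an edge crossed backwards contributes the inverse of its weight. Since $z$ is central and $z^2=1$, having weight $1$ or $z$ does not depend on the base point or on the direction of a cycle. Every occurrence of a rule is a cycle of weight $z^b$, where $b$ is the prescribed sum.

\item \textbf{An edge lies on at most two cycles.} The $L$-edges split the vertices $u_p$ into disjoint, possibly trivial, paths, and the $R$-edges do the same for the $v_p$. Call these paths \textbf{segments}. An edge $\lend$ can only enter the first vertex of a segment, and an edge $\rend$ can only leave the last one. So each segment has at most one edge to $o$, and the graph without its $M$-edges is a forest. An element of the cycle space is therefore determined by its $M$-edges.

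If $M$-edges on slots $p < p'$ touch the same segment, then the slots $p-1,\ldots,p'-2$ all hold an $L$, or the slots $p+2,\ldots,p'+1$ all hold an $R$. Either way, $p' = p+1$. If three consecutive slots $p$, $p+1$, $p+2$ hold an $M$, then $v_{p+1}$ has degree one, and the first edge is on no cycle. So the $M$-edges that lie on cycles form blocks of at most two consecutive slots, and different blocks touch different segments.

A cycle minus $o$ is connected, so its $M$-edges belong to one block. Moreover, it has an $M$-edge touching each segment that it meets. Hence all cycles through a given edge $e$ use the same block. There cannot be three of them, since their sum would contain $e$ and no $M$-edge. If there are two, their union is $2$-connected with a cycle space of dimension two. It thus consists of three internally disjoint paths between two vertices, and its third cycle avoids $e$.

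\item \textbf{Duplicator wins if $z \neq 1$.} She maintains that, for $b \in \{0,1\}$, every cycle of weight $z^b$ has values of sum $b$. Then no rule is violated. Only placing a pebble can create cycles. Its edge $e$ lies on at most two of them. If at most one has weight in $\{1,z\}$, she can choose the value of $e$ accordingly. Otherwise, let their weights be $z^{b_1}$ and $z^{b_2}$. The third cycle of their union has weight $z^{b_1+b_2}$ and avoids $e$, so its sum is already $b_1+b_2$. The two cycles therefore require the same value for $e$. \qed
\end{enumerate}

\subsection*{Proof of Proposition \ref{prop:monotone}}

The \textbf{front} of a lane is its leftmost pebble, if there is one.

\begin{enumerate}
\item \textbf{Runs from the root are solutions.} Let $(k,k')$ be the numbers of non-blank letters read in the two lanes. By the parities in the expectations, from $(k,k)$ only lane $1$ can read a letter, and it can when $x_k = y_k$. From $(k+1,k)$ only lane $2$ can, and it can exactly when $x_{k+1} = y_{k+1}$. So a solution gives a run. Conversely, a run gives $n'\le n$ and $x_k = y_k$ for all $k \le n'$. Then $x_{n'} = \$$, so $n = n'$.

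\item \textbf{Spoiler wins if there is a solution.} He writes its complete board and pebbles the root. He then advances the fronts along a run, with working pebbles. If Duplicator ever chooses $\gamma_b \neq 0$ on a slot that has a successor, he pebbles this successor with the bit $b$ and wins by (M2). So assume she never does.

If at some point the fronts do not agree, he fills the rest of each lane, from right to left, taking for $\theta$ the name shown by its front. By (M2), this copies the vectors $u$ of both fronts to the $\$$-slots, and (M3) is violated. So assume they always agree.

When a front advances, its $P$ can only change at the expected name, which is the name shown by the other front. This coordinate equals the $W$ of the other front, both before and after. So $P$ never changes. The total stays $1$ by (M1), and (M3) is violated at the end.

\item \textbf{Duplicator's invariant.} Assume there is no solution. She maintains (M1), (M2), and the following:
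\begin{enumerate}
\item[(i)] $\gamma_0 = \gamma_1 = 0$ on every pebble whose successor is empty;
\item[(ii)] if both fronts exist, they agree;
\item[(iii)] if both fronts exist and work, and there is a run from them, their total is $0$.
\end{enumerate}
Pebbles on the $\$$-slots are fronts, so (ii) and (iii) imply (M3). Appending or deleting a slot preserves the invariant. Indeed, a front either stays or leaves its lane without pebbles, and runs only depend on the slots to the left.

\item \textbf{A new pebble $q$ outside the root.} Duplicator first chooses $u(q)$, as explained below. If the successor of $q$ is pebbled, with bit $b$, she then takes $\gamma_b(q) = 0$, and chooses $\gamma_{1-b}(q)$ so that $\delta = 0$. Otherwise she takes both to be zero. This gives (i), and (M2) towards the successor. If the predecessor $p$ of $q$ is pebbled, its vectors $\gamma$ are zero by (i), so $u(q) = u(p)$ would satisfy (M2) on that side.

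If $q$ does not become a front, or if the other lane has no front, she takes $u(q) = u(p)$, or any vector when there is no pebble $p$. Otherwise, let $f$ be the other front, showing $\nu$. There are three cases.
\begin{itemize}
\item \textit{There is no pebble $p$, or (M2) does not constrain $\delta$.} She chooses $W(q)$ and $P(q)_\nu$ to agree with $f$, and uses another coordinate of $P(q)$ to make the total $0$.
\item \textit{The colour of $q$ carries the name shown by $p$.} Then $p$ was the front, and she copies $u(p)$. This preserves (ii), and (iii) is void since $q$ does not work.
\item \textit{Both $p$ and $q$ work.} Again $p$ was the front. She copies $P(p)$, and chooses $W(q)$ to agree with $f$. If $q$ expects a name other than $\nu$, she adjusts this coordinate of $P(q)$ to make the total $0$, which does not affect (ii). Otherwise, if $f$ works, any run from $(q,f)$ gives a run from $(p,f)$, so (iii) is inherited.
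\end{itemize}

\item \textbf{A new pebble on the root.} The vectors $\gamma$ are chosen as before. If there is no other pebble, she takes two vectors $P$ of total $1$, and chooses both $W$ so that the triples agree. The board is complete and there is no solution, so there is no run from the root, and (iii) is void. Otherwise, there is a lane in which the root does not become the front. She treats the other lane as in the previous point, and uses the vector $u$ of this one to satisfy (M1). \qed
\end{enumerate}

\end{document}
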